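\documentclass[12pt, reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Chen's theorem on $p+2^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mathcal U$ consist of the positive odd integers that are not of the
form $p+2^k$ with $p$ prime and $k\ge1$. Y.-G. Chen proved that
$\mathcal U$ does not agree, up to sets of density zero, with any finite
union of arithmetic progressions. We give a short proof that needs no
covering system. A single count shows that $\mathcal U$ has positive lower
density in every progression of odd integers, and Chen's theorem then
follows from Romanoff's.
\end{abstract}

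\section{Introduction}

Let $\mathcal R$ be the set of odd integers $p+2^k$, where $p$ is a prime
and $k$ is a positive integer, and let $\mathcal U$ be the set of the
remaining positive odd integers. In 1849, de Polignac \cite{Polignac}
asserted that $\mathcal R$ contains every odd number from $5$ on. This
fails at $127$, but in 1934 Romanoff \cite{Romanoff} proved that
$\mathcal R$ has positive lower density. In 1950, van der Corput
\cite{Corput} proved the same for $\mathcal U$, and Erd\H os
\cite{Erdos1950} used a covering system of congruences to place an infinite
arithmetic progression inside $\mathcal U$. Later, Erd\H os
\cite{Erdos1995} (see also \cite{Bloom}) suggested the following.

\medskip
\noindent{\bf Conjecture A.} {\it Apart from a subset of density zero,
$\mathcal U$ consists of one infinite arithmetic progression.}
\medskip

In 2023, Chen \cite{Chen} refuted this, and showed that finitely many
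progressions do not suffice either. Our purpose is to give a simpler proof
of his theorem.

\begin{theorem}[Chen]\label{thm1}
Let $S$ be any set of asymptotic density zero. Then $\mathcal U\cup S$
cannot be written as $A_1\cup\dots\cup A_t\cup W$, where $A_1,\dots,A_t$
are infinite arithmetic progressions and $W$ has asymptotic density zero.
\end{theorem}

\begin{corollary}[Chen]\label{cor1}
The set $\mathcal U$ itself cannot be written in this way. In particular,
Conjecture A is false.
\end{corollary}

Conjecture A alone can be refuted with two explicit progressions; see
\cite[Section 3]{Chen} and Chen, Dai and Li \cite{ChenDaiLi}. For Theorem
\ref{thm1}, the only earlier proof known to us is that of
\cite[Section 2]{Chen}. Given the $A_i$, it builds a covering system from
prime factors of numbers $2^{2^j}+1$ and $2^{3\cdot2^j}+1$, and checks that
one large prime of the system is indispensable. It then carries out
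Romanoff's second moment argument inside one of the $A_i$, to show that this
progression contains too many elements of $\mathcal R$. We replace these
steps by an upper bound count, which gives the following result.

\begin{theorem}\label{thm2}
Let $m$ be a positive even integer and let $a$ be odd. Then
$\{n\in\mathcal U: n\equiv a\pmod m\}$ has positive lower asymptotic
density.
\end{theorem}

The idea is that we need not rule out every exponent $k$, but only most of
them. Let $\ell$ be an odd prime and $q$ a prime factor of $2^\ell-1$. The
condition $p+2^k\equiv1\pmod q$ excludes the exponents divisible by $\ell$,
unless $p=q$. This multiplies our bound for the mean number of
representations by $1-1/\ell$, at the cost of a factor
$q/(q-1)\le1+1/(2\ell)$. By using many primes $\ell$, we make the mean as
small as we please.

Both ingredients have been used before. Bounding the density of
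$\mathcal R$ in a residue class by counting the surviving exponents is the
method of Habsieger and Roblot \cite[Lemma 2]{HabsiegerRoblot}, who applied
it numerically to a fixed modulus; see also \cite{ChenDaiLi}. Prime factors
of Mersenne numbers were used to sieve exponents by Pan \cite{Pan} in his
work on $p+2^a+2^b$, recently sharpened by Ding, Sun and Zhao
\cite{DingSunZhao}. Related results on long intervals free of $\mathcal R$
are due to Kalmynin and Konyagin (as reported in \cite{Radomskii}) and to
Radomskii \cite{Radomskii}. Our contribution is the observation that these
two ingredients give Theorem \ref{thm2}, and that Theorem \ref{thm1} follows
at once.

Chen's construction yields progressions almost all of whose terms lie in
$\mathcal U$. Ours does not, and it leaves the following question.

\begin{problem}
Does every infinite arithmetic progression of positive odd integers have an
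infinite subprogression contained in $\mathcal U$?
\end{problem}

Throughout, $p$ and $\ell$ denote primes, $(u,v)$ is the greatest common
divisor, and $\varphi$ is Euler's function. Besides the divergence of
$\sum_\ell 1/\ell$, we quote two classical results.

\begin{itemize}
\item \emph{The prime number theorem for a fixed modulus} (see
\cite{Davenport}). If $(b,Q)=1$, then the number of primes $p\le x$ with
$p\equiv b\pmod Q$ is $(1+o(1))\,x/(\varphi(Q)\log x)$ as $x\to\infty$.
\item \emph{Romanoff's theorem} \cite{Romanoff}. The set $\mathcal R$ has
positive lower asymptotic density. (Allowing $p=2$ or $k=0$, as is often
done, adds only a set of density zero.)
\end{itemize}

In Section \ref{sec2} we derive Theorem \ref{thm1} and Corollary \ref{cor1}
from Theorem \ref{thm2}. In Section \ref{sec3} we prove Theorem \ref{thm2}.

\section{Proofs of Theorem \ref{thm1} and its corollary}\label{sec2}

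\begin{proof}[Proof of Theorem \ref{thm1}]
Assume that $\mathcal U\cup S=A_1\cup\dots\cup A_t\cup W$ as in the
statement. Let $m$ be a positive even integer divisible by the common
difference of each $A_i$, and let $a$ be odd. By Theorem \ref{thm2}, some
$n\in\mathcal U$ with $n\equiv a\pmod m$ lies outside $W$. Hence $n$
belongs to some $A_i$, and so do $n+m,\,n+2m,\dots$.

Letting $a$ run through $1,3,\dots,m-1$, we see that $\mathcal U\cup S$
contains every large odd integer. Thus $S$ contains all but finitely many
elements of $\mathcal R$. This contradicts Romanoff's theorem.
\end{proof}

Corollary \ref{cor1} is the case $S=\emptyset$. Here even Romanoff's theorem
is unnecessary, since $\mathcal R$ contains the infinitely many numbers
$3+2^k$.

\begin{remark}
From Romanoff's theorem we used only that $\mathcal R$ does not have
density zero. This much is unavoidable: if it failed, then $S=\mathcal R$
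would be a counterexample to Theorem \ref{thm1}. It is also less than what
is quoted in \cite{Chen}, namely the bound $\sum_{n\le x}r(n)^2\ll x$ for
the number $r(n)$ of representations $n=p+2^k$. That bound implies
Romanoff's theorem by the Cauchy--Schwarz inequality, because
$\sum_{n\le x}r(n)\gg x$.
\end{remark}

\section{Proof of Theorem \ref{thm2}}\label{sec3}

We need positive integers $L$ and $Q$ with three properties:
\begin{itemize}
\item[(i)] $(Q,m)=1$;
\item[(ii)] if $k\ge1$ and $(k,L)>1$, then $(2^k-1,Q)>1$;
\item[(iii)] $\displaystyle
\delta:=\frac{\varphi(L)}{L\,\varphi(Q)\log2}<\frac1{mQ}$.
\end{itemize}

Take them as given for the moment, and let $x\to\infty$ with $L$ and $Q$
fixed. If $n=p+2^k\le x$ and $n\equiv1\pmod Q$, then
\[
k\le\frac{\log x}{\log2},\qquad p\le x,\qquad p\equiv1-2^k\pmod Q.
\]
An exponent $k$ with $(2^k-1,Q)>1$ allows at most one prime, namely
$p=(2^k-1,Q)$. Every other exponent is coprime to $L$ by (ii), and allows
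at most $(1+o(1))\,x/(\varphi(Q)\log x)$ primes. This is uniform in $k$, as
there are only finitely many classes modulo $Q$. So the number of such $n$
is at most
\[
\frac{\log x}{\log 2}+
\Big(\frac{\varphi(L)}{L}\cdot\frac{\log x}{\log2}+O(1)\Big)
\frac{(1+o(1))\,x}{\varphi(Q)\log x}=(\delta+o(1))\,x.
\]
By (i) and the Chinese remainder theorem, there are $x/(mQ)+O(1)$ positive
integers $n\le x$ with $n\equiv a\pmod m$ and $n\equiv1\pmod Q$. They are
all odd, so at least
\[
\Big(\frac1{mQ}-\delta-o(1)\Big)x
\]
of them lie in $\mathcal U$. By (iii), this gives the theorem.

It remains to choose $L$ and $Q$. For each prime $\ell>m$, let $q_\ell$ be
any prime factor of $2^\ell-1$. The order of $2$ modulo $q_\ell$ divides
$\ell$ and is not $1$, so it equals $\ell$. Hence the $q_\ell$ are distinct
and $\ell\mid q_\ell-1$. Since $\ell$ and $q_\ell$ are odd,
\begin{equation}\label{eq1}
q_\ell-1\ge2\ell.
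\end{equation}
For $y>m$, put
\[
L=\prod_{m<\ell\le y}\ell,\qquad Q=\prod_{m<\ell\le y}q_\ell.
\]
Then (i) holds because each $q_\ell$ exceeds $m$, and (ii) holds because
$\ell\mid k$ implies $q_\ell\mid2^k-1$. Finally, by \eqref{eq1},
\[
\delta Q\log2=\frac{\varphi(L)}{L}\cdot\frac{Q}{\varphi(Q)}
=\prod_{m<\ell\le y}\Big(1-\frac1\ell\Big)\Big(1+\frac1{q_\ell-1}\Big)
\le\prod_{m<\ell\le y}\Big(1-\frac1{2\ell}\Big).
\]
As $\sum_\ell1/\ell$ diverges, the last product is less than $(\log2)/m$
when $y$ is large enough. This is (iii). \qed

\end{document}
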